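# Tverberg-type, secretive and robust matroid KKM theorems with optimal rank bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** McGinnis's matroid KKM theorem finds one independent balanced family of sets with a common point in a matroid-colored cover of a polytope. For every positive integer $q$, we find $q$ disjoint balanced families, with independent union, all at the same point. It suffices to have rank $q(\dim\tau+1)$ on each face $\tau$, which is weaker than the known hypothesis even for $q=1$. We also determine the ranks needed when one further player is secretive, and when any $t$ players may leave after the point is chosen. Every bound is optimal, for every polytope and on each face separately. The results extend beyond matroids and strengthen Soberón's selection-structure Komiya theorem. The secretive version solves a problem of McGinnis.

## 1. Introduction

### Setting

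Let $P\subset\mathbb R^d$ be a polytope of dimension $d\ge1$, and let $p\in P$. Faces are nonempty and include the polytope itself. Put
$$k=d+1,\qquad k(\tau)=\dim\tau+1 .$$

Let $W$ be a finite set of *players* and $Y\subset P$ a finite set of *labels*. For $w\in W$ and $y\in Y$, let $A^w_y\subseteq P$ be closed, possibly empty. For a face $\tau$ and a point $x$, define
$$Y_x(w)=\{y\in Y: x\in A^w_y\},\qquad W(x,\tau)=\{w\in W: Y_x(w)\cap\tau\ne\emptyset\}.$$

A set $I\subseteq W$ is **balanced at $x$** if there are labels $y_w\in Y_x(w)$, for $w\in I$, with $p\in\operatorname{conv}\{y_w:w\in I\}$. For $z\in\mathbb R^d$, it is **$z$-balanced at $x$** if there are such labels with $p\in\operatorname{conv}(\{z\}\cup\{y_w:w\in I\})$.

For a matroid $M$ on $W$ with rank function $r$, put
$$\rho(\tau)=\min_{x\in\tau} r\big(W(x,\tau)\big).$$

The literature uses sets $A^w_\sigma$ indexed by faces $\sigma$, together with points $y^w_\sigma\in\sigma$. This is the special case $A^w_y=\bigcup\{A^w_\sigma:y^w_\sigma=y\}$.

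### Previous results

**McGinnis's theorem [10].** *Let $M$ have rank $k$. Suppose that $\tau\subseteq\bigcup_{w\in G}\bigcup_{\sigma\subseteq\tau}A^w_\sigma$ for every face $\tau$ and every $G\subseteq W$ with $r(W\setminus G)<k$. Then some basis is balanced at some point.*

Taking $G=W\setminus W(x,\tau)$ shows that this hypothesis forces $\rho(\tau)=k$ for every face. The theorem contains those of Gale [7], Komiya [8], Frick–Zerbib [6] and McGinnis–Zerbib [11], and Soberón's sparse KKM theorem [16].

The strongest extension I know is due to Soberón [17]. It replaces the matroid by a *selection structure*, recalled in Section 2. It still imposes the same full-dimensional condition on every face, and it produces one balanced set. In a different direction, Martínez-Sandoval and Olvera-Sampieri [9] use fewer colors and obtain a conclusion weaker than balancedness.

More is known for cake cutting, where $P$ is a simplex and the labels are its vertices, provided that the matroid is free or uniform. There are versions with a secretive player [20, 2, 16], with departing players [12, 16], and with groups of players [15]. McGinnis [10, Section 3] asks for a secretive envy-free division theorem for matroids.

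### New results

**Theorem 1.** *Let $M$ be any matroid on $W$, and let $q\ge1$ be an integer.*

**(a) Many balanced sets.** *Suppose that $\rho(\tau)\ge q\,k(\tau)$ for every face $\tau$. Then there are $x\in P$ and pairwise disjoint sets $I_1,\dots,I_q\subseteq W$, each balanced at $x$, whose union is independent.*

**(b) A secretive player.** *Suppose that $\rho(\tau)\ge q\,k(\tau)$ for every proper face $\tau$, and that $\rho(P)\ge qk-1$. Then there is $x\in P$ with the following property. For every $z\in\mathbb R^d$ there are pairwise disjoint sets $I_1,\dots,I_q$ with independent union such that $I_1$ is $z$-balanced at $x$ and $I_2,\dots,I_q$ are balanced at $x$.*

**(c) Departing players.** *Let $t\ge1$ be an integer, and suppose that $\rho(\tau)\ge(q+t-1)k(\tau)+1$ for every face $\tau$. Then there is $x\in P$ with the following property. For every $R\subseteq W$ with $|R|\le t$ there are pairwise disjoint sets $I_1,\dots,I_q\subseteq W\setminus R$, each balanced at $x$, whose union is independent in the contraction $M/R$, and hence in $M$.*

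**Theorem 2 (optimality).** *Fix $P$, $q$, one part of Theorem 1 (and $t$, for part (c)), and any face $F$ of $P$. There is an instance, with $M$ free and $p$ interior to $P$, such that the required inequality holds on every face other than $F$, fails by exactly one on $F$, and the conclusion is false.*

Theorem 4 below extends Theorem 1 to simplicial complexes and contains Soberón's theorem.

To recover McGinnis's theorem, take $q=1$ in (a) and extend $I_1$ to a basis inside $W(x,P)$. Already in this case a vertex of $P$ needs only rank $1$, an edge rank $2$, and so on.

The main new content is the case $q\ge2$, parts (b) and (c) for arbitrary polytopes and matroids, and the exact thresholds. Applying McGinnis's theorem repeatedly gives $q$ balanced sets at $q$ possibly different points, whereas (a) gives a single point. There is no prime-power restriction on $q$.

### Method

We encode $q$ balanced sets by the tensor construction of Sarkaria [14], in the form due to Bárány and Onn [3]. We then map a subdivided polytope, skeleton by skeleton, into highly connected complexes of admissible choices. This idea goes back to Aharoni and Haxell [1] and is used for Komiya covers in [17]. The tensor construction is also used with selection structures in [18], for theorems of Borsuk–Ulam type.

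Two further ingredients give the optimal bounds. First, we work on $P\times Z$, where $Z$ is a Minkowski sum of simplices. Over a face $\tau$, the construction factors through a partial sum of dimension at most $(q-1)k(\tau)$. Second, for (c) we use a cubical subdivision in which a cell that loses more players has correspondingly smaller dimension.

## 2. Depth, and the theorem for complexes

Homology has coefficients in a fixed field. Simplicial complexes are finite and contain the empty face. We write $K[U]$ for the subcomplex of $K$ induced on $U$.

An **inflation** of $K$, called a parallel expansion in [17], replaces the vertices $w$ by pairwise disjoint nonempty finite sets $D_w$. Its faces are obtained by taking a face of $K$ and choosing one element of $D_w$ for each vertex $w$ of that face.

Let $\operatorname{depth}K$ be the largest $m\ge0$ such that
$$\widetilde H_i(L)=0\quad\text{for every inflation $L$ of $K$ and every } i\le m-2 .$$
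Doubling the vertices of a maximal face $S$ creates a nonbounding $(|S|-1)$-cycle. Thus $\operatorname{depth}K\le|S|$.

**Lemma 3.**

1. *The independence complex of a matroid of rank $m$ has depth $m$.*
2. *Deleting a vertex lowers the depth of a complex by at most one.*

*Proof.* (1) An inflation is the independence complex of a parallel extension, which is a matroid of the same rank. It is pure and shellable of dimension $m-1$, so its reduced homology vanishes below that dimension [5]. The upper bound was noted above.

(2) Let $\operatorname{depth}K=m$, and let $L_0$ be an inflation of $K-w$. Extend it to inflations $L_1\subset L_2$ of $K$ with one and two copies of $w$, respectively. The relative chain complexes of $(L_1,L_0)$ and $(L_2,L_1)$ are isomorphic. The exact sequence of the second pair therefore gives
$$H_i(L_1,L_0)\cong H_i(L_2,L_1)=0\qquad(i\le m-2).$$
The exact sequence $H_{i+1}(L_1,L_0)\to\widetilde H_i(L_0)\to\widetilde H_i(L_1)$ now gives $\widetilde H_i(L_0)=0$ for $i\le m-3$. ∎

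For a complex $K$ with vertices in $W$, define
$$r_K(U)=\min\{\operatorname{depth}K[U']:U\subseteq U'\subseteq W\}.$$
By Lemma 3, this is the rank function when $K$ is the independence complex of a matroid.

**Theorem 4.** *Let $K$ be any simplicial complex with vertices in $W$, and define $\rho$ using $r_K$. Then Theorem 1 holds with "independent" replaced by "a face of $K$". In (c), the union is a face of $K[W\setminus R]$.*

In [17], a $d$-admissible selection structure consists of a complex $K$ and a nonempty upward-closed family $\mathscr L\subseteq2^W$. For each $U\in\mathscr L$, every inflation of $K[U]$ must be $(d-1)$-connected, and the maximal faces of $K[U]$ must be maximal in $K$. Soberón assumes McGinnis's covering condition for all $G$ with $W\setminus G\notin\mathscr L$. He concludes that some maximal face of $K$ is balanced at some point.

His hypothesis gives $W(x,\tau)\in\mathscr L$ for all $x\in\tau$, and hence $\rho(\tau)\ge k$. His conclusion follows from Theorem 4(a) with $q=1$, by extending $I_1$ to a maximal face of $K[W(x,P)]$.

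## 3. The key proposition

Let $\mathcal C$ be a polytopal subdivision of $P$. For a nonempty cell $c$, let $\tau(c)$ be the smallest face of $P$ containing $c$. Put
$$n=qk-1,\qquad m(c)=\dim c+1+(q-1)\,k(\tau(c)).$$

Suppose that each cell $c$ is given

- a complex $K_c$ with vertices in $W$, and
- sets $Y_c(w)\subseteq Y\cap\tau(c)$, for $w\in W$, which are nonempty whenever $w$ is a vertex of $K_c$.

Assume that $K_{c'}\subseteq K_c$ and $Y_{c'}(w)\subseteq Y_c(w)$ whenever $c'\subseteq c$. Define *balanced at $c$* and *$z$-balanced at $c$* using $Y_c(w)$ in place of $Y_x(w)$.

**Proposition 5.**

(i) *If $\operatorname{depth}K_c\ge m(c)$ for all $c$, then for some cell $c$ there are $q$ pairwise disjoint sets, each balanced at $c$, whose union is in $K_c$.*

(ii) *If $\operatorname{depth}K_c\ge\min\{m(c),n\}$ for all $c$, then some cell $c$ has the following property. For every $z\in\mathbb R^d$ there are $q$ pairwise disjoint sets with union in $K_c$, the first $z$-balanced at $c$ and the others balanced at $c$.*

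*Proof.* Until Step 6 we use only the weaker hypothesis, that of (ii). We may add the vertices of $P$ to $Y$, leaving the sets $Y_c(w)$ unchanged.

**Step 1: the tensor construction.** Let $\omega_1,\dots,\omega_q\in\mathbb R^{q-1}$ be the vertices of a $(q-1)$-simplex $\Delta$ with $\sum_j\omega_j=0$. Up to scaling, this is their only linear dependence. For $q=1$, take $\omega_1=0\in\mathbb R^0$.

For $y\in\mathbb R^d$ write $\hat y=(y,1)$. Define
$$V=\mathbb R^d\times(\mathbb R^{d+1}\otimes\mathbb R^{q-1}),\qquad g(y,j)=(y-p,\ \hat y\otimes\omega_j)\in V .$$
Then $\dim V=n$. For any finite family of pairs $(y_i,j_i)$,
$$0\in\operatorname{conv}\{g(y_i,j_i)\}_i\quad\Longrightarrow\quad p\in\operatorname{conv}\{y_i:j_i=j\}\ \text{ for every } j\in\{1,\dots,q\}. \tag{1}$$

To see this, take convex coefficients $\lambda_i$ representing $0$, and put $b_j=\sum_{j_i=j}\lambda_i\hat y_i$. The first component gives $\sum_jb_j=\hat p$. The second gives $\sum_jb_j\otimes\omega_j=0$, so all the $b_j$ are equal. Hence $qb_j=\hat p$ for each $j$, which proves (1).

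**Step 2: an auxiliary polytope.** For a face $\tau$ of $P$, form the Minkowski sum
$$Z_\tau=\sum_{y\in Y\cap\tau}\hat y\otimes\Delta ,$$
and put $Z=Z_P$. The vectors $\hat y$ with $y\in Y\cap\tau$ span a space of dimension $k(\tau)$. Therefore
$$\dim Z_\tau=(q-1)k(\tau). \tag{2}$$

Let $\Phi$ be a face of $Z$, and let $u$ be a linear functional whose set of maximizers on $Z$ is $\Phi$. For $y\in Y$, let $J_y(\Phi)$ be the nonempty set of indices $j$ that maximize $u(\hat y\otimes\omega_j)$.

A sum $\sum_y s_y$ with $s_y\in\hat y\otimes\Delta$ lies in $\Phi$ exactly when each $s_y$ maximizes $u$ on its summand. So $j\in J_y(\Phi)$ if and only if some point of $\Phi$ has such a representation with $s_y=\hat y\otimes\omega_j$. This description shows that $J_y(\Phi)$ does not depend on $u$, and that it increases with $\Phi$. Since $\sum_j\omega_j=0$, we also have
$$u(\hat y\otimes\omega_j)\ge0\qquad\text{for } j\in J_y(\Phi). \tag{3}$$

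Put
$$\Phi_\tau=\sum_{y\in Y\cap\tau}\hat y\otimes\operatorname{conv}\{\omega_j:j\in J_y(\Phi)\}.$$
This is the face of $Z_\tau$ on which $u$ is maximal, and it increases with $\Phi$. The description above, applied to $Z_\tau$, shows that $\Phi_\tau$ determines $J_y(\Phi)$ for all $y\in Y\cap\tau$.

**Step 3: types of cells.** The product $Q=P\times Z$ is an $n$-dimensional polytope in $V$. It is subdivided into the cells $\gamma=c\times\Phi$, where $c\in\mathcal C$ and $\Phi$ is a face of $Z$. Let $B$ be the barycentric subdivision of this cell complex. A simplex $\beta$ of $B$ is a chain of cells, and we write $\gamma(\beta)$ for its largest cell.

The *type* of $\gamma=c\times\Phi$ is
$$\theta(\gamma)=\big(c,\ (J_y(\Phi))_{y\in Y\cap\tau(c)}\big).$$
Order the types by declaring $(c',J')\le(c,J)$ when $c'\subseteq c$ and $J'_y\subseteq J_y$ for all $y\in Y\cap\tau(c')$. The map $\theta$ preserves order. It therefore induces a simplicial map from $B$ to the complex of chains of types. Let $X$ be the image of this simplicial map.

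*Claim. A simplex of $X$ with largest element $(c,J)$ has at most $m(c)$ vertices.*

Such a simplex is the image of a chain $c_0\times\Phi_0\subset\dots\subset c_s\times\Phi_s$ with $c_s=c$. Let $\tau=\tau(c)$. The sets $c_i\times(\Phi_i)_\tau$ form a weakly increasing chain of nonempty faces of $c\times Z_\tau$. By (2), this polytope has dimension $m(c)-1$, so at most $m(c)$ of these faces are distinct. Since $\tau(c_i)\subseteq\tau$, the face $c_i\times(\Phi_i)_\tau$ determines the type of $c_i\times\Phi_i$. This proves the claim.

**Step 4: a chain map.** For a type $(c,J)$, let $L_{(c,J)}$ be the inflation of $K_c$ with
$$D_w=\{(w,y,j):y\in Y_c(w),\ j\in J_y\}.$$
These complexes increase with the type. Let $L$ be their union, and write $L_\gamma=L_{\theta(\gamma)}$.

We construct a map $\psi$ of augmented chain complexes from the $(n-1)$-skeleton of $X$ to $L$, with $\psi(\xi)$ supported in $L_{\max\xi}$ for each simplex $\xi$. In degree $-1$ it is the identity.

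Let $\xi$ be an $i$-simplex with $0\le i\le n-1$ and largest element $(c,J)$. By induction, $\psi(\partial\xi)$ is a reduced $(i-1)$-cycle in $L_{(c,J)}$. The claim gives
$$i+1\le\min\{m(c),n\}\le\operatorname{depth}K_c .$$
So this cycle bounds a chain in $L_{(c,J)}$, and we let $\psi(\xi)$ be such a chain.

The composite $\varphi=\psi\circ\theta_\#$ is an augmentation-preserving chain map on the $(n-1)$-skeleton of $B$. Each chain $\varphi(\beta)$ is supported in $L_{\gamma(\beta)}$.

Let $G:|L|\to V$ be affine on simplices and send the vertex $(w,y,j)$ to $g(y,j)$. Suppose that $G$ has a zero, in a simplex of $L_{(c,J)}$. The vertices of that simplex have distinct players, and these players form a face of $K_c$. Group them according to $j$. By (1), this gives the conclusion of (i), which implies the conclusion of (ii).

From now on, assume that **$G$ has no zero**.

**Step 5: the boundary.** For a cell $\gamma\subseteq\partial Q$, let $H_\gamma$ be the nonempty set of outer normal functionals of the facets of $Q$ that contain $\gamma$. Define
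$$C_\gamma=\{v\in V\setminus\{0\}: h(v)\ge0\text{ for all }h\in H_\gamma\}.$$
These sets increase with $\gamma$. Fix an interior point $o$ of $Q$. Every $h\in H_\gamma$ is strictly positive on $\gamma-o$. Hence $C_\gamma$ contains $\gamma-o$ and is star-shaped about each point of $\gamma-o$. In particular, $C_\gamma$ is acyclic.

We check that $G(|L_\gamma|)\subseteq C_\gamma$. Let $(w,y,j)$ be a vertex of $L_\gamma$, where $\gamma=c\times\Phi$. A facet of $Q$ containing $\gamma$ has one of two forms.

- It is $\Gamma\times Z$, where $\Gamma$ is a facet of $P$ with outer normal $h_0$. Then $y\in\tau(c)\subseteq\Gamma$, so $h_0(y-p)\ge0$.
- It is $P\times\Psi$, where $\Psi$ is a facet of $Z$ with outer normal $u$. Then $j\in J_y(\Phi)\subseteq J_y(\Psi)$, so $u(\hat y\otimes\omega_j)\ge0$ by (3).

Thus the inequalities defining $C_\gamma$ hold at the images of all vertices, and hence on $G(|L_\gamma|)$. Since $G$ has no zero, the inclusion follows.

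Fix vertex orders, so that simplicial chains can be regarded as singular chains. On the subcomplex of $B$ triangulating $\partial Q$ we now have two augmentation-preserving chain maps to $V\setminus\{0\}$. One is $G_\#\varphi$, and the other is translation by $-o$. Both send each simplex $\beta$ to a chain in the acyclic set $C_{\gamma(\beta)}$. By the acyclic carrier theorem [13, §13], they are chain homotopic.

Orient the $n$-simplices $\beta$ of $B$ coherently. Then $\sum_\beta\partial\beta$ is the fundamental cycle of $\partial Q$, and its translate by $-o$ generates $\widetilde H_{n-1}(V\setminus\{0\})$. Consequently, some $n$-simplex $\beta$ satisfies
$$[G_\#\varphi(\partial\beta)]\ne0\quad\text{in }\widetilde H_{n-1}(V\setminus\{0\}). \tag{4}$$
Write $\gamma=\gamma(\beta)=c\times\Phi$. The reduced cycle $\varphi(\partial\beta)$ lies in $L_\gamma$.

**Step 6: conclusion.** The cell $\gamma$ has dimension $n$, so $\dim c=d$ and $m(c)=n+1$. Under the hypothesis of (i), we have $\widetilde H_{n-1}(L_\gamma)=0$, which contradicts (4). So in that case $G$ has a zero, and (i) is proved.

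For (ii), note that the complement in $V$ of a closed ray from the origin is contractible. By (4), the set $G(|L_\gamma|)$ therefore meets every such ray.

Let $z\in\mathbb R^d$. If $g(z,1)=0$, then $q=1$ and $z=p$, and the empty set is $z$-balanced. Otherwise, some point in a simplex of $L_\gamma$ is mapped to a negative multiple of $g(z,1)$. Apply (1) to the vertices of that simplex together with the pair $(z,1)$. Grouping the players according to $j$ gives the required sets. The cell $c$ does not depend on $z$. ∎

## 4. Proof of Theorems 1 and 4

In the matroid case, let $K$ be the independence complex of $M$.

The sets $A^w_y$ are closed and finite in number. So each $x\in P$ has a relatively open neighborhood $U_x$ such that $Y_{x'}(w)\subseteq Y_x(w)$ for all $x'\in U_x$ and all $w$. By the Lebesgue number lemma, there is a triangulation $T$ of $P$ such that the closed star of each vertex $a$ lies in $U_{x_a}$ for some point $x_a$.

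For a simplex $\sigma\in T$, put
$$Y_\sigma(w)=\{y\in Y\cap\tau(\sigma):A^w_y\cap\sigma\ne\emptyset\},\qquad W_\sigma=\{w:Y_\sigma(w)\ne\emptyset\}.$$
These sets increase with $\sigma$. For any $x\in\sigma$ we have $W_\sigma\supseteq W(x,\tau(\sigma))$. Hence
$$\operatorname{depth}K[W_\sigma]\ge\rho(\tau(\sigma)). \tag{5}$$
By the choice of $T$,
$$Y_\sigma(w)\subseteq Y_{x_a}(w)\quad\text{for every vertex $a$ of $\sigma$ and every $w$.} \tag{6}$$

**Parts (a) and (b).** Take $\mathcal C=T$ and $K_\sigma=K[W_\sigma]$. Since $\dim\sigma+1\le k(\tau(\sigma))$, we have $m(\sigma)\le q\,k(\tau(\sigma))$. By (5), Proposition 5(i) applies in case (a), and Proposition 5(ii) applies in case (b). Let $a$ be a vertex of the resulting simplex. By (6), the point $x=x_a$ has the required property.

**Part (c).** For $R\subseteq W$, let $K^R$ be the independence complex of $M/R$ when proving Theorem 1, and let $K^R=K[W\setminus R]$ when proving Theorem 4. In both cases $K^R$ decreases as $R$ grows, and
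$$\operatorname{depth}K^R[U]\ge\operatorname{depth}K[U]-|R|. \tag{7}$$
For contraction, this follows from $r(U\cup R)-r(R)\ge r(U)-|R|$. For deletion, it follows from Lemma 3(2).

Suppose that (c) fails. Then for each vertex $a$ of $T$ there is a set $R_a$, with $|R_a|\le t$, such that no face of $K^{R_a}$ contains $q$ pairwise disjoint sets balanced at $x_a$.

We use the standard cubical subdivision of $T$. Identify simplices with their vertex sets, and let $\lambda_b$ denote barycentric coordinates. For $\emptyset\ne\alpha\subseteq\sigma\in T$, put
$$c(\alpha,\sigma)=\{x\in\operatorname{conv}\sigma:\lambda_a(x)=\max_b\lambda_b(x)\text{ for all }a\in\alpha\}.$$
Dividing the coordinates by $\lambda_a$, for any $a\in\alpha$, identifies this polytope projectively with the cube $[0,1]^{\sigma\setminus\alpha}$. Its faces are the cells $c(\alpha',\sigma')$ with $\alpha\subseteq\alpha'\subseteq\sigma'\subseteq\sigma$. These cells form a polytopal subdivision of $P$. The cell $c(\alpha,\sigma)$ contains the barycenter of $\sigma$, so $\tau(c(\alpha,\sigma))=\tau(\sigma)$.

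For $c=c(\alpha,\sigma)$, define
$$R(\alpha)=\bigcup_{a\in\alpha}R_a,\qquad K_c=K^{R(\alpha)}[W_\sigma],\qquad Y_c(w)=Y_\sigma(w).$$
Passing to a face of $c$ enlarges $\alpha$ and shrinks $\sigma$, so these data have the required monotonicity.

Write $\kappa=k(\tau(\sigma))$. Then $0\le\dim c=|\sigma|-|\alpha|\le\kappa-|\alpha|$. By (5), (7) and $t\ge1$,
$$
\begin{aligned}
\operatorname{depth}K_c&\ge(q+t-1)\kappa+1-t|\alpha|\\
&=(q-1)\kappa+1+t(\kappa-|\alpha|)\ \ge\ m(c).
\end{aligned}
$$

Proposition 5(i) gives a cell $c=c(\alpha,\sigma)$ and $q$ pairwise disjoint sets, balanced at $c$, with union in $K_c$. Choose $a\in\alpha$. The union lies in $K^{R_a}$, and the sets are balanced at $x_a$ by (6). This contradicts the choice of $R_a$. ∎

*Remark.* The theorems also hold when all the sets $A^w_y$ are open. Replace each by $\{x\in P:\operatorname{dist}(x,P\setminus A^w_y)\ge\delta\}$. By compactness, $\rho$ is unchanged for small $\delta>0$.

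## 5. Proof of Theorem 2

All matroids in this section are free, so rank is cardinality. Let $b(\tau)$ be the bound required on $\tau$ in the chosen part of Theorem 1.

It is enough to find an example with any $p\in P$. Indeed, the hypotheses do not involve $p$, and the set of $p$ for which the conclusion holds is closed. To see the latter, note that only finitely many patterns $(Y_x(w))_{w\in W}$ occur. For each pattern, the admissible points $p$ form an intersection, over $z$ or $R$ where relevant, of finite unions of polytopes. So a failing point $p$ can be moved into the interior of $P$.

We use the following discretization. An *$\varepsilon$-net* of a polytope $F$ is a finite set $Y_0\subset F$ such that, for every face $\tau$ of $F$, each point of $\tau$ is within distance $\varepsilon$ of $Y_0\cap\tau$. Let $f:F\to F$ be continuous and map every face into itself. A player $w$ *follows $f$* if
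$$A^w_y=\{x\in F:\|f(x)-y\|\le\varepsilon\}\qquad(y\in Y_0),$$
and the player's other sets are empty. Such a player belongs to $W(x,\tau)$ whenever $x\in\tau\subseteq F$.

### Part (b) with $F=P$

Take an $\varepsilon$-net $Y$ of $P$, with $\varepsilon$ small. Choose $p\in P$ at distance more than $\varepsilon$ from $\partial P$ and outside the convex hull of any $k-1$ labels. Let $qk-2$ players follow the identity map. Add many further players whose sets are the same sets intersected with $\partial P$. Then $\rho(P)=qk-2$, and $\rho$ is as large as we wish on proper faces.

If $x\in\partial P$, the conclusion fails for $z=x$, because all available labels are within $\varepsilon$ of $x$. If $x$ is interior, it fails for any $z\in Y$, because at least $(k-1)+(q-1)k=qk-1$ players would be needed.

### The remaining cases

Put $\kappa=k(F)$. In all remaining cases, $b(\tau)\le b(F)-1$ for every face $\tau\subsetneq F$.

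We will choose $p\in F$ and $b(F)-1$ *main players*. Their labels and sets will lie in $F$, and each will belong to $W(x,\tau)$ whenever $x\in\tau\subseteq F$.

We also add many auxiliary players. They have $A^w_v=P$ for each vertex $v$ of $P$ outside $F$, and their other sets are empty. Then $\rho(\tau)=b(F)-1$ for $\tau\subseteq F$, and $\rho$ is as large as we wish on all other faces.

Since $F$ is a face containing $p$, points of $P\setminus F$ have coefficient zero in any representation of $p$ as a convex combination of points of $P$. The auxiliary players can therefore be discarded from every balanced set.

**Part (a), and part (b) with $F\ne P$.** There are $q\kappa-1$ main players. Give each of them $A^w_v=F$ for every vertex $v$ of $F$. Choose $p\in F$ outside the convex hull of any $\kappa-1$ vertices of $F$. Every balanced set then contains at least $\kappa$ main players. The same holds for every $z$-balanced set when $z\in P\setminus F$. So both conclusions fail.

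**Part (c).** There are $(q+t-1)\kappa$ main players. Divide them into $\kappa$ clusters of size $q+t-1$. We will arrange that
$$\text{for every $x$, some cluster meets every set balanced at $x$.} \tag{8}$$
Removing $t$ players from that cluster leaves at most $q-1$ pairwise disjoint balanced sets, so the conclusion of (c) fails.

If $F$ is a vertex, let $p$ be that vertex and put $A^w_p=F$ for all main players. There is only one cluster, and (8) holds.

Otherwise, choose $p$ in the relative interior of $F$. Choose affinely independent vectors $e_1,\dots,e_\kappa$, parallel to $F$ and of norm at most $1$. With $\partial F$ denoting the relative boundary, put
$$f_i(x)=x+\operatorname{dist}(x,\partial F)\,e_i .$$
Each $f_i$ maps $F$ into $F$ and fixes $\partial F$ pointwise. Consider the continuous function
$$\eta(x)=\max_i\ \operatorname{dist}\big(p,\ \operatorname{conv}\{f_l(x):l\ne i\}\big).$$

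If $x\in\partial F$, then all $f_l(x)$ equal $x\ne p$. If $x$ is in the relative interior, then the $f_l(x)$ are the vertices of a nondegenerate simplex, whose facets have no common point. Thus $\eta>0$ on $F$.

Choose $0<\varepsilon<\min\eta$ and an $\varepsilon$-net of $F$. Let the players of cluster $i$ follow $f_i$. For $x\in F$, take $i$ attaining the maximum in $\eta(x)$. The labels available to the other clusters lie in the closed $\varepsilon$-neighborhood of $\operatorname{conv}\{f_l(x):l\ne i\}$. This neighborhood is convex and misses $p$, so every balanced set meets cluster $i$. For $x\notin F$ there is no balanced set. This proves (8). ∎

## 6. Two consequences

### McGinnis's secretive division problem

Consider divisions of $[0,1]$ into $k\ge2$ consecutive intervals, possibly of length zero. Call a guest *hungry* at a division if she prefers some piece of positive length. A guest may also reject all the pieces.

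**Corollary 6.** *Let $M$ be a matroid of rank $k$ on the guests, and let Alice be a guest who is not a loop. Suppose that the other guests have closed preference sets. Suppose also that, at every division, Alice together with the other hungry guests spans $M$.*

*Then there is a division, depending only on the other guests' preferences, with the following property. Whichever piece Alice takes, there is a basis containing her whose other members can be assigned the remaining pieces bijectively, each receiving a preferred piece.*

The spanning hypothesis holds whenever the guests are $M$-hungry in the sense of [10].

*Proof.* Identify divisions with points of the simplex $P$ with vertices $v_1,\dots,v_k$, the barycentric coordinates being the lengths of the pieces. Let $p$ be the barycenter. Let $A^w_{v_i}$ be the set of divisions at which $w$ prefers piece $i$. Use the contraction of $M$ by Alice as the matroid on the other guests.

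For $x\in\tau$, every other guest who is hungry at $x$ lies in $W(x,\tau)$. Hence $\rho(\tau)\ge k-1$ for all $\tau$, and Theorem 1(b) applies with $q=1$.

If Alice takes piece $i$, use $z=v_i$. The labels of a $v_i$-balanced set include every other vertex. Keeping one guest for each such vertex gives the assignment. ∎

### A fixed-point theorem of Tverberg type

**Corollary 7.** *Let $C\subset\mathbb R^d$ be nonempty, compact and convex, and let $f_1,\dots,f_{q(d+1)}:C\to C$ be continuous. Then there are $x\in C$ and a partition of the indices into sets $I_1,\dots,I_q$ of size $d+1$ such that*
$$x\in\operatorname{conv}\{f_i(x):i\in I_j\}\qquad\text{for every } j .$$

When the maps are equal, this is Brouwer's theorem. When they are constant, it is Birch's partition theorem [4] for $d=2$, and in higher dimensions it is a consequence of Tverberg's theorem [19].

*Proof.* Translate so that $0\in C$. Take a cube $P$ centered at $0$ with $C$ in the interior of $\frac12P$. Let $\pi:P\to C$ be the nearest-point map. Let $\chi:P\to[0,1]$ be continuous, equal to $1$ on $C$ and equal to $0$ outside $\frac12P$. The maps
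$$F_i(x)=x-\chi(x)f_i(\pi(x))$$
send $P$ into $P$ and fix $\partial P$ pointwise.

Let player $i$ follow $F_i$ on an $\varepsilon$-net, and apply Theorem 1(a) with $p=0$ and the free matroid. By Carathéodory's theorem, we may shrink each balanced set to at most $d+1$ players. We then pad the sets to a partition into sets of size $d+1$.

Let $\varepsilon\to0$ along a sequence on which the partition is constant and the points converge to some $x$. Then $0\in\operatorname{conv}\{F_i(x):i\in I_j\}$ for all $j$. This means that
$$x\in\chi(x)\operatorname{conv}\{f_i(\pi(x)):i\in I_j\}\subseteq C .$$
Hence $\chi(x)=1$ and $\pi(x)=x$, which proves the corollary. ∎
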